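\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,linktocpage}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\O{{\mathcal O}}
\def\FF{{\mathcal F}}
\def\HH{{\mathcal H}}
\def\PP{{\mathcal P}}
\def\ZZ{{\mathcal Z}}
\def\dd{{\mathfrak d}}
\def\ff{{\mathfrak f}}
\def\pp{{\mathfrak p}}
\def\Cl{{\rm Cl}}
\def\SO{{\rm SO}}
\def\Sel{{\rm Sel}}
\def\Stab{{\rm Stab}}
\def\Tr{{\rm Tr}}
\def\Vol{{\rm Vol}}
\def\diag{{\rm diag}}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{nota}[theorem]{Notation}
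\newtheorem{cons}[theorem]{Construction}
\newenvironment{proof}{\noindent {\bf Proof:}}{$\Box$ \vspace{2 ex}}

\title{A short proof of the Bhargava--Hanke--Shankar theorem on 2-torsion in the class groups of $n$-monogenized cubic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Bhargava, Hanke, and Shankar on class groups and narrow class groups of $n$-monogenized cubic fields, for every $n$ and every large family. Quartic rings are neither parametrized nor counted: the uniformity estimate is obtained instead from Hecke's theorem on the different.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The heuristics of Cohen--Lenstra \cite{CL} and Cohen--Martinet \cite{CM} describe how class groups should behave on average. Write $\Cl_2(K)$ and $\Cl_2^+(K)$ for the 2-torsion in the class group and in the narrow class group of a number field $K$. For cubic fields ordered by discriminant, Bhargava~\cite{dodqf} proved that the mean of $|\Cl_2(K)|$ is $5/4$ in the totally real case and $3/2$ in the complex case, and Bhargava and Varma~\cite{BV} showed that local conditions do not move these values. Bhargava, Hanke, and Shankar~\cite{BHS} then found a global condition that does move them, namely the presence of a monogenic subring of fixed index. Our aim is to reprove their main theorem, in full, by a shorter argument that uses only classical tools.

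\subsection{The main $n$-monogenic theorem}

Fix an integer $n\geq1$. An {\bf $n$-monogenized cubic field} $(K,\alpha)$ consists of a cubic field $K$ and an element $\alpha\in\O_K$, primitive in $\O_K/\Z$, with $[\O_K:\Z[\alpha]]=n$. Such pairs are taken up to field isomorphism and translation of $\alpha$ by $\Z$. If $f=x^3+ax^2+bx+c$ is the characteristic polynomial of $\alpha$ and $\Delta$ is its discriminant, put
\begin{equation}\label{eqIJ}
I=a^2-3b,\qquad J=-2a^3+9ab-27c,\qquad\mbox{so that}\quad 27\Delta=4I^3-J^2.
\end{equation}
The {\bf height} of $(K,\alpha)$ is $n^{-2}\max\{|I|^3,J^2/4\}$.

Let $T_p$ be the analogous set of pairs $(K_p,\alpha)$ over $\Z_p$. Here $K_p$ is an \'etale cubic $\Q_p$-algebra, and the index is required to be the $p$-part of $n$. Characteristic polynomials identify $T_p$ with a set of monic cubics over $\Z_p$ modulo translation, and so give it a topology and a measure (see \S\ref{secpoly}). A collection $\Sigma=(\Sigma_p)_p$ of nonempty open and closed sets $\Sigma_p\subset T_p$ is {\bf large} if, for almost all $p$, every pair outside $\Sigma_p$ has $K_p$ a totally ramified cubic field. Let $F_\Sigma(n,X)$ be the set of $n$-monogenized cubic fields of height less than $X$ that lie in $\Sigma_p$ at every $p$.

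For $p\mid n$, a pair $(K_p,\alpha)\in T_p$ is {\bf sufficiently ramified} if $K_p$ is a totally ramified cubic field, or if $\Z_p[\alpha]$ is the product of $\Z_p$ and an order in a ramified quadratic extension of $\Q_p$. Let $\rho(\Sigma)$ be the product, over the primes $p$ with $v_p(n)$ odd, of the relative measure of the sufficiently ramified pairs in $\Sigma_p$.

\begin{thm}[{\cite[Theorem 7]{BHS}}]\label{thmain}
For every $n\geq 1$ and every large collection $\Sigma$, as $X\to\infty$:
\begin{itemize}
\item[{\rm (a)}] the mean of $|\Cl_2(K)|$ over the totally real fields in $F_\Sigma(n,X)$ tends to $\frac54+\frac14\rho(\Sigma)$;
\item[{\rm (b)}] the mean of $|\Cl_2(K)|$ over the complex fields in $F_\Sigma(n,X)$ tends to $\frac32+\frac12\rho(\Sigma)$;
\item[{\rm (c)}] the mean of $|\Cl_2^+(K)|$ over the totally real fields in $F_\Sigma(n,X)$ tends to $2+\frac12\rho(\Sigma)$.
\end{itemize}
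\end{thm}

\subsection{Reduction to two unimodular forms}

Whatever the value of $n$, we use only the two symmetric bilinear forms
\[
A_0=\begin{pmatrix}1&&\\&1&\\&&1\end{pmatrix},\qquad
A_1=\begin{pmatrix}&&1\\&-1&\\1&&\end{pmatrix}.
\]
Call an integer matrix $B$ with irreducible characteristic polynomial {\bf maximal} if every algebraic integer in the field $\Q[B]$ is an integer matrix. For an irreducible monic cubic $f\in\Z[x]$, let $N_j(f)$ be the number of $\SO_{A_j}(\Z)$-conjugacy classes of maximal matrices $B$ with characteristic polynomial $f$ such that $A_jB$ is symmetric. Theorem~\ref{thmain} follows at once from the next two results.

\begin{thm}\label{thid}
Let $f\in\Z[x]$ be an irreducible monic cubic, and let $K=\Q[x]/(f)$.
\begin{itemize}
\item[{\rm (a)}] If $K$ is totally real, then
\[N_0(f)=2|\Cl_2(K)|-|\Cl_2^+(K)|,\qquad N_1(f)=2|\Cl_2(K)|+|\Cl_2^+(K)|.\]
\item[{\rm (b)}] If $K$ is complex, then $N_0(f)=0$ and $N_1(f)=2|\Cl_2(K)|$.
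\end{itemize}
\end{thm}

\begin{thm}\label{thavg}
Let $(K,\alpha)$ range over $F_\Sigma(n,X)$ with $\Sigma$ large, and let $f$ be the characteristic polynomial of $\alpha$. As $X\to\infty$:
\begin{itemize}
\item[{\rm (a)}] over totally real fields, the means of $N_0(f)$ and $N_1(f)$ tend to $\frac12$ and $\frac92+\rho(\Sigma)$;
\item[{\rm (b)}] over complex fields, the mean of $N_1(f)$ tends to $3+\rho(\Sigma)$.
\end{itemize}
\end{thm}

\subsection{Method of proof and earlier work}

As in \cite{BHS}, we follow the general plan of Bhargava and Shankar~\cite{BS}: count orbits, sieve, and evaluate the constant by a Tamagawa number. In \cite{BHS} the orbits come from the parametrization of quartic rings and a theorem of Heilbronn, and the count runs over all ternary quadratic forms of determinant $n/4$. This requires local masses at the primes dividing $n$ and a summation over genera.

The closest earlier work is that of Swaminathan~\cite{Sw}. The idea of counting square roots of the inverse different, which exist by a theorem of Hecke and lead to unimodular forms for every $n$, is his. So is the observation that the term $\rho(\Sigma)$ comes from a distinguished square root. Our \S\ref{secorb} and \S\ref{secdist} are direct cubic versions of these ideas. Swaminathan builds on the monogenic count of Siad~\cite{Siad}, who also treats narrow class groups for general $n$ by another route. Both papers cover every odd degree. However, for general $n$ they assume that $2$ is unramified, and their lower bounds take a uniformity estimate as an input.

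That estimate, which bounds the number of orbits whose discriminant is divisible by the square of a large prime $p$, is the deepest ingredient in the earlier proofs. In \cite{BS} and \cite{BHS} it is derived from the count of quartic rings by discriminant~\cite{dodqf}, and \cite{BHS} needs a refinement of that count by the skewness of the cubic resolvent. Our main simplification is to remove this input, by using Hecke's theorem a second time. If $p^2\mid\Delta(f)$, then every \emph{maximal} matrix with characteristic polynomial $f$ reduces modulo $p$ into a fixed variety of codimension two. Such matrices are rare by Ekedahl's sieve~\cite{Ek}. Hecke's theorem shows that the other orbits we must discard outnumber the maximal ones by at most a constant factor, so they are rare too.

Trading a condition modulo $p^2$ for one modulo $p$ is an idea of Bhargava~\cite{geosieve}. He makes the trade within a rational orbit, and notes that for binary quartic forms (essentially our case $A_1$) the group is too small for this. Here the trade is between different rational orbits, and this appears to be new.

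There are two further savings. The sign in Hecke's functional equation gives Theorem~\ref{thid}(a), so the narrow class group needs no separate count. A Gauss sum gives the mass at $2$ in a few lines, with no restriction on ramification.

Apart from basic algebraic number theory and class field theory, we quote six standard results, each stated where it is used. They are Hecke's functional equation, the classification of unimodular ternary forms, the reduction theory of $\SO_{A_1}(\Z)$, Hilbert irreducibility, Ekedahl's sieve, and the Tamagawa number of $\SO_3$. No result of \cite{BHS}, \cite{BS}, \cite{dodqf}, \cite{Siad}, or \cite{Sw} is used.

\section{Parametrizations involving self-adjoint matrices}

In \S\ref{secpoly} we restate the local conditions in terms of polynomials, and in \S\ref{secorb} we describe the orbits with a given characteristic polynomial. Theorem~\ref{thid} is proved in \S\ref{sechecke}. In \S\ref{secdist} we identify the orbit responsible for $\rho(\Sigma)$.

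\begin{nota}{\em
Let $R$ be $\Z$, $\Z_p$, or $\R$, with fraction field $F$, and let $U(R)\cong R^3$ be the set of monic cubics over $R$. For $f\in U(R)$ with $\Delta(f)\neq0$, put $K_f=F[x]/(f)$. Let $\alpha$ be the class of $x$, let $\O_f$ be the integral closure of $R$ in $K_f$, and let $\dd$ be its different. When $R=\R$ we have $\O_f=\dd=K_f$.
}\end{nota}

\subsection{Parametrization of $n$-monogenized cubic fields}\label{secpoly}

A pair $(K,\alpha)$ is determined by the characteristic polynomial of $\alpha$, taken up to translation. Let $S_p\subset U(\Z_p)$ be the set of $f$ with $\Delta(f)\neq 0$ and $(K_f,\alpha)\in\Sigma_p$. Relative measure in $\Sigma_p$ means relative Haar measure in $S_p$. For almost all $p$, the set $S_p$ contains every $f$ with $p^2\nmid\Delta(f)$.

Over $\Z_p$, the lattice $\O_f$, written in the basis $1,\alpha,\alpha^2$, is a locally constant function of $f$. Indeed, if $k=v_p(\Delta(f))$, then $\O_f\subset p^{-k}\Z_p[\alpha]$, and for $g\in\Z_p[x]$ the integrality of $g(\alpha)/p^k$ depends only on $f$ modulo $p^{3k}$. Hence the conditions defining $T_p$ are locally constant. They also bound $v_p(\Delta(f))$, so $S_p$ is compact and open. Its sufficiently ramified part is compact and open as well, since that property depends only on $f$ modulo $p$ and on the algebra $K_f$, which is locally constant by Krasner's lemma.

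\begin{rem}{\em
In \cite[\S2.4]{BHS}, the topology and measure on $T_p$ are defined through forms $nx^3+bx^2y+cxy^2+dy^3$, with $b$ in a finite set of representatives and $c,d\in\Z_p$. The corresponding characteristic polynomial, up to the sign of $\alpha$, is $f=x^3+bx^2+ncx+n^2d$. The map $(t,c,d)\mapsto f(x+t)$ has constant Jacobian $3n^3$, so the two definitions give the same topology and the same relative measures.
}\end{rem}

\subsection{Parametrization of orbits}\label{secorb}

We use the following classification \cite[Chapter 15]{CS}. Over each of $\Z$, $\Z_2$, and $\R$, a ternary symmetric bilinear form whose determinant is the square of a unit is isometric to exactly one of $A_0$ and $A_1$. Over $\Z_p$ with $p$ odd, all such forms are isometric.

\begin{nota}{\em
Let $A$ be $A_0$ or $A_1$, and write $\langle u,v\rangle=u^tAv$. Let $V$ be the space of $3\times3$ matrices $B$ such that $AB$ is symmetric, with the six entries of $AB$ as coordinates. The group $G=\SO_A$ acts on $V$ by conjugation and preserves the characteristic polynomial $f_B$.
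}\end{nota}

The next statement is a standard variant of the Latimer--MacDuffee correspondence; compare \cite{BG,Wood}.

\begin{proposition}\label{proporb}
Let $f\in U(R)$ with $\Delta(f)\neq0$. The $G(R)$-orbits of elements $B\in V(R)$ with $f_B=f$ correspond bijectively to the pairs $(L,\delta)$, taken modulo $(L,\delta)\sim(\kappa L,\kappa^{-2}\delta)$ for $\kappa\in K_f^\times$, where $\delta\in K_f^\times$ and $L\subset K_f$ is an $\alpha$-stable $R$-lattice on which the form $\Tr(\delta xy)$ is isometric to $A$. The stabilizer of $B$ is $\{\kappa:\kappa^2=1,\ N(\kappa)=1,\ \kappa L=L\}$.
\end{proposition}

\begin{proof}
Since $f$ is separable, $B$ makes $F^3$ a free $K_f$-module of rank one. Identify it with $K_f$, and let $L$ be the image of $R^3$. As $B$ is self-adjoint, $\langle x,y\rangle=\langle xy,1\rangle=\Tr(\delta xy)$ for a unique $\delta\in K_f^\times$. A different identification gives an equivalent pair. Conversely, an isometry from $L$ to $(R^3,A)$ turns $\alpha$ into an element of $V(R)$. This element is well defined up to the orthogonal group $\{\pm1\}\times G(R)$, in which $-1$ acts trivially. Finally, a matrix commuting with $B$ is multiplication by some $\kappa\in K_f$, and it preserves the form exactly when $\kappa^2=1$.
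\end{proof}

\begin{defn}{\em
The matrix $B$ is {\bf maximal} if $L$ is an $\O_f$-module. Over $\Z$ this agrees with the earlier definition, and it holds if and only if it holds over every $\Z_p$. Put
\[
\HH(f)=\{\delta\in K_f^\times/K_f^{\times2}:\ \delta\dd\mbox{ is the square of a fractional ideal}\}.
\]
For $\delta\in\HH(f)$, let $L_\delta$ be the ideal $(\delta\dd)^{-1/2}$ with the form $\Tr(\delta xy)$.
}\end{defn}

\begin{corollary}\label{cormax}
Each $L_\delta$ is unimodular, and the maximal orbits with characteristic polynomial $f$ correspond to the $\delta\in\HH(f)$ with $L_\delta\cong A$. As $\delta$ ranges over $\HH(f)$, the determinant of $L_\delta$ takes each value in $R^\times/R^{\times2}$ equally often.
\end{corollary}

\begin{proof}
The dual of a fractional ideal $L$ under $\Tr(\delta xy)$ is $(\delta\dd L)^{-1}$, so $L$ is unimodular exactly when $\delta\dd L^2=\O_f$. Multiplying $\delta$ by $u\in R^\times$ multiplies the determinant by $u^3$.
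\end{proof}

\subsection{Maximal orbits and class groups}\label{sechecke}

The next lemma and its proof are well known. The case $r=0$ is Hecke's theorem that the class of $\dd$ is a square \cite[Theorem 176]{Hecke}; see also \cite{Arm}.

\begin{lemma}\label{lemhecke}
Let $\chi$ be a character of the narrow class group of a number field $K$, with $\chi^2=1$, ramified at exactly $r$ real places. Then $\chi(\dd)=i^{r}$. In particular, $r$ is even.
\end{lemma}

\begin{proof}
We may assume $\chi\neq1$. Since $\chi$ has trivial finite conductor, the root number in the functional equation of $L(s,\chi)$ is $i^{-r}\chi(\dd)$; see \cite[Chapter VII, \S8]{Neu}. By class field theory, $L(s,\chi)=\zeta_{K'}(s)/\zeta_K(s)$ for a quadratic extension $K'/K$, and likewise for the completed functions. So the root number is $1$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thid}:}
Let $\Sel(K)\subset K^\times/K^{\times2}$ be the group of classes with even valuation at every prime. It is an extension of $\Cl_2(K)$ by $\O_K^\times/\O_K^{\times2}$, so its order is $8|\Cl_2(K)|$ if $K$ is totally real and $4|\Cl_2(K)|$ if $K$ is complex. By Hecke's theorem $\HH(f)$ is nonempty, and hence is a coset of $\Sel(K)$. Half of its elements have determinant $1$, so Corollary~\ref{cormax} gives
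\begin{equation}\label{eqsel}
N_0(f)+N_1(f)=\tfrac12|\Sel(K)|.
\end{equation}
The lattice $L_\delta$ is positive definite exactly when $K$ is totally real and $\delta$ is totally positive. This proves (b).

Now let $K$ be totally real. Consider the pairs $(L,\delta)$ with $\delta\dd L^2=\O_K$ and $\delta$ totally positive, modulo \emph{totally positive} $\kappa$. Each orbit counted by $N_0(f)$ gives four such classes, one for each sign vector of $\kappa$ modulo $\pm1$. Each square root of $\dd^{-1}$ in the narrow class group also gives four, because the totally positive units form a free abelian group of rank two. So $N_0(f)$ is the number of these square roots, which is $\sum_{\chi^2=1}\chi(\dd)$. Of the $|\Cl_2^+(K)|$ characters in this sum, $|\Cl_2(K)|$ have $r=0$ and the others have $r=2$. Lemma~\ref{lemhecke} gives the formula for $N_0(f)$, and \eqref{eqsel} then gives the one for $N_1(f)$. $\Box$

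\subsection{The distinguished orbit}\label{secdist}

\begin{defn}{\em
An element $B\in V(\Z)$ is {\bf distinguished} if $\langle v,v\rangle=\langle v,Bv\rangle=0$ for some nonzero $v\in\Q^3$; this requires $A=A_1$. It is {\bf generic} if $f_B$ is irreducible and $B$ is not distinguished.
}\end{defn}

\begin{proposition}\label{propdist}
An irreducible $f\in U(\Z)$ is the characteristic polynomial of at most one maximal distinguished orbit. If $(K_f,\alpha)$ is $n$-monogenized, this orbit exists if and only if $(K_f,\alpha)$ is sufficiently ramified at every prime $p$ with $v_p(n)$ odd.
\end{proposition}

\begin{proof}
By Euler's formulas, $\Tr(\alpha^k/f'(\alpha))$ equals $0,0,1$ for $k=0,1,2$. Hence $\Tr(\delta v^2)=\Tr(\delta v^2\alpha)=0$ if and only if $\delta v^2=c/f'(\alpha)$ with $c\in\Q$. The form $\Tr(cxy/f'(\alpha))$ has determinant $-c^3$ in the basis $1,\alpha,\alpha^2$. So an orbit is distinguished exactly when $\delta=-1/f'(\alpha)$ modulo squares. This class gives a maximal orbit exactly when it lies in $\HH(f)$, that is, when the ideal $\ff=f'(\alpha)\dd^{-1}$ is a square.

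The ideal $\ff$ is the conductor of $\Z[\alpha]$. In the $n$-monogenized case it has norm $n^2$, so we need only examine it at primes $p\mid n$. At such a prime $f$ has a repeated root modulo $p$. Write $K_p=K_f\otimes\Q_p$. There are three cases.
\begin{itemize}
\item \emph{The root is double but not triple.} Then $\Z_p[\alpha]=\Z_p\times(\Z_p+n\O_E)$ for an \'etale quadratic algebra $E$, and $\ff_p=\Z_p\times n\O_E$. This is a square if and only if $v_p(n)$ is even or $E$ is ramified, and the latter means that the pair is sufficiently ramified.
\item \emph{The algebra $K_p$ is a totally ramified field.} Then the pair is sufficiently ramified, and $\ff_p$ is a square because its norm is.
\item \emph{The root is triple and $K_p$ is not totally ramified.} Translate $\alpha$ so that it is topologically nilpotent. It is not divisible by $p$, being primitive, so $K_p$ is ramified. Thus $K_p=\Q_p\times E$ with $E$ a ramified quadratic field. After another translation $\alpha=(0,\beta)$, and primitivity forces $\beta$ to be a uniformizer. Then $\Z_p[\alpha]$ is a local ring of index $p$, so $v_p(n)=1$ and the pair is not sufficiently ramified. The first component of $\ff_p$ is $N(\beta)\Z_p=p\Z_p$, which is not a square.
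\end{itemize}
In each case $\ff_p$ is a square exactly when $v_p(n)$ is even or the pair is sufficiently ramified.
\end{proof}

\section{The mean number of maximal orbits over $n$-monogenized cubic fields ordered by height}

We now prove Theorem~\ref{thavg}. We count fields in \S\ref{secfields} and generic orbits in \S\ref{seccount}. The uniformity estimate of \S\ref{secunif} lets us restrict to maximal orbits in the family. The local masses are found in \S\ref{secmass} and multiplied together in \S\ref{secvol}.

\begin{nota}{\em
Fix a sign $\pm$. For $Y\geq1$, put
\[
D_Y=\bigl\{f\in U(\R):\ \pm\Delta(f)>0,\ \ 0\leq a<Y,\ \ \max\{|I|^3,J^2/4\}<Y^6\bigr\}.
\]
This set is obtained from the bounded semialgebraic set $D=D_1$ by scaling $a,b,c$ by $Y,Y^2,Y^3$. By \eqref{eqIJ}, we have $|\Delta|<Y^6$ on $D_Y$. Let $\PP(Y)$ be the set of irreducible $f\in U(\Z)\cap D_Y$ that lie in every $S_p$.
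}\end{nota}

If $Y^6=n^2X$, then $\PP(Y)$ contains $Y/3+O(1)$ polynomials for each member of $F_\Sigma(n,X)$ with discriminant of the chosen sign, and nothing else. Since $N_j(f)\geq0$, it suffices to average over $\PP(Y)$.

\subsection{The number of $n$-monogenized cubic fields of bounded height}\label{secfields}

\begin{theorem}\label{thfields}
We have $|\PP(Y)|=\Vol(D)\prod_p\Vol(S_p)\cdot Y^6+o(Y^6)$, and the product is positive.
\end{theorem}

\begin{lemma}\label{lemtailU}
For $M\geq3$ and $Y\geq2$, the number of $f\in U(\Z)\cap D_Y$ with $p^2\mid\Delta(f)$ for some prime $p>M$ is $O(Y^6/M+Y^6/\log Y)$.
\end{lemma}

\begin{proof}
Discard the $O(Y^4)$ polynomials with $I=0$. Suppose that $p^2\mid4I^3-J^2$. If $p\mid I$, then $p<Y^2$ and $p\mid J$, so $a$ determines $b$ and $c$ modulo $p$. This gives $O(Y^6/p^2)$ polynomials. If $p\nmid I$, then $a$ and $b$ leave at most two classes for $c$ modulo $p^2$. This gives $O(Y^6/p^2+Y^3)$ polynomials. Now sum over the primes with $M<p<Y^3$.
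\end{proof}

\noindent{\bf Proof of Theorem \ref{thfields}:}
A reducible $f$ is determined by $a$, $b$, and an integer root of size $O(Y)$, so there are $O(Y^4)$ of them. The conditions at the primes $p\leq M$ are satisfied by $\bigl(\Vol(D)\prod_{p\leq M}\Vol(S_p)+o(1)\bigr)Y^6$ integer points of $D_Y$. Let $M\to\infty$ and apply Lemma~\ref{lemtailU}. The congruences in the proof of that lemma also give $\Vol(S_p)\geq1-3/p^2$ for almost all $p$, so the product is positive. $\Box$

\subsection{The number of generic orbits of bounded height}\label{seccount}

\begin{nota}{\em
Let $\Gamma=G(\Z)$. For a $\Gamma$-invariant set $E\subset V(\Z)$, let $N_A(E;Y)$ be the number of $\Gamma$-orbits of generic $B\in E$ with $f_B\in D_Y$. Write $\|B\|$ for the largest absolute value of an entry of $B$.
}\end{nota}

\begin{cons}{\em
Let $\Omega=\{B\in V(\R):f_B\in D\}$. For $f\in D$, order the roots of $f$ so as to identify $K_f$ with $\R^3$ or $\R\times\C$, and represent each square class $\delta$ by a vector of signs. The form $\Tr(\delta xy)$ then does not depend on $f$. For each $\delta$ whose form is isometric to $A$, fix one isometry. Multiplication by $\alpha$ now gives a bounded semialgebraic set $C\subset\Omega$ that meets each $G(\R)$-orbit in $\Omega$ exactly once.

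Let $\FF$ be a semialgebraic set of representatives for $\Gamma\backslash G(\R)$. If $A=A_0$, then $\Gamma$ is finite and $G(\R)$ is compact. If $A=A_1$, then $\Gamma$ acts on the hyperbolic plane as the reflection group of a triangle with angles $\pi/2$, $\pi/4$, $0$; see \cite{Vin}. It therefore has one cusp. Lifting the triangle, we may take $\FF$ inside a Siegel set, so that every $h\in\FF$ has the form
\begin{equation}\label{eqsiegel}
h=\gamma_u\,\diag(t,1,t^{-1})\,h_0,\qquad
\gamma_u=\begin{pmatrix}1&u&u^2/2\\&1&u\\&&1\end{pmatrix},
\end{equation}
with $u\ll1$, $t\gg1$, and $h_0$ in a fixed compact set. Note that $\gamma_u\in\Gamma$ for $u\in2\Z$.

Define $w:V(\R)\to[0,1]$ by $w=0$ outside $\Omega$ and
\[
w(B)=\frac{\#\{h\in\FF:h^{-1}Bh\in C\}}{|\Stab_{G(\R)}(B)|}\qquad(B\in\Omega).
\]
This function takes finitely many values, each on a semialgebraic set, so it is Riemann integrable on every box.
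}\end{cons}

For $B\in\Omega$ we have $\sum_{\gamma\in\Gamma}w(\gamma B\gamma^{-1})=1$. Generic elements have trivial stabilizer in $\Gamma$ by Proposition~\ref{proporb}, so
\begin{equation}\label{eqweight}
N_A(E;Y)=\sum_{B\in E\ {\rm generic}}w(B/Y).
\end{equation}

\begin{theorem}\label{thcount}
Let $E\subset V(\Z)$ be $\Gamma$-invariant.
\begin{itemize}
\item[{\rm (a)}] For $\lambda\geq1$ we have $N_A(E;Y)\leq\#\{B\in E:\|B\|\leq\lambda Y\}+O(\lambda^{-1/2}Y^6)$, with an absolute implied constant.
\item[{\rm (b)}] If $E$ is a union of residue classes to a fixed modulus and has density $\nu$, then $N_A(E;Y)=\nu\int w\,dB\cdot Y^6+o(Y^6)$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lemcusp}
The terms of \eqref{eqweight} with $\|B\|>\lambda Y$ contribute $O(\lambda^{-1/2}Y^6)$.
\end{lemma}

\begin{proof}
If $A=A_0$, then $w$ has bounded support and the claim is clear. Let $A=A_1$, and let $e_1,e_2,e_3$ be the standard basis. If $w(B/Y)>0$, then $B=YhB_0h^{-1}$ with $B_0\in C$ and $h$ as in \eqref{eqsiegel}. The vector $h^{-1}e_k$ has length $O(t^{k-2})$, so the entries of $AB$ satisfy
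\begin{equation}\label{eqbox}
s_{kl}:=\langle e_k,Be_l\rangle\ll Yt^{k+l-4}.
\end{equation}
In these bounds we may round $t$ to one of $1,2,4,\dots$. If $\|B\|>\lambda Y$, then $t\gg\lambda^{1/2}$.

Since $e_1$ is isotropic, a generic $B$ has $s_{11}\neq0$, and so $t^2\ll Y$. Every side of the box \eqref{eqbox} then has length $\gg1$, and the box contains $O(Y^6)$ integer points. The conjugates of $B$ by $\gamma_u$, for $u\in2\Z$ with $|u|\leq t$, are distinct and satisfy \eqref{eqbox} with a larger absolute constant. Hence only $O(Y^6/t)$ generic orbits meet the box. Each orbit contributes at most $1$ to \eqref{eqweight}, and summing over $t$ proves the lemma.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thcount}:}
Part (a) follows from the lemma, since $w\leq1$. For (b) we use Hilbert irreducibility in the following form \cite[Chapter 13]{Serre}: a polynomial of degree at least two that is irreducible over $\Q(s_1,\dots,s_d)$ acquires a rational root for only $o(Y^d)$ integer vectors $s$ of size $O(Y)$.

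This applies to $f_B(x)=\det(xA-AB)$, because the generic symmetric determinant is irreducible. When $A=A_1$, the rational isotropic lines are spanned by $e_1$ and the vectors $v_u=(u^2/2,u,1)$. So a distinguished $B$ either has $s_{11}=0$ or gives a rational root of
\[
\langle v_u,Bv_u\rangle=\tfrac14s_{11}u^4+s_{12}u^3+(s_{13}+s_{22})u^2+2s_{23}u+s_{33},
\]
which is a quartic with independent coefficients. Thus, for fixed $\lambda$, only $o(Y^6)$ of the points with $\|B\|\leq\lambda Y$ are not generic. Once these are included, the terms of \eqref{eqweight} with $\|B\|\leq\lambda Y$ form a Riemann sum, and
\[
Y^{-6}N_A(E;Y)=\nu\int_{\|B\|\leq\lambda}w\,dB+O(\lambda^{-1/2})+o(1).
\]
Let $Y\to\infty$ and then $\lambda\to\infty$. $\Box$

\subsection{A uniformity estimate from Hecke's theorem}\label{secunif}

\begin{theorem}\label{thunif}
For $M\geq3$, let $E_M$ be the set of $B\in V(\Z)$ with $\Delta(f_B)\neq0$ that are maximal at every prime $p\leq M$ and satisfy $p^2\mid\Delta(f_B)$ for some prime $p>M$. Then
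\[N_A(E_M;Y)=O(M^{-1/13}Y^6)+o(Y^6).\]
\end{theorem}

Let $\ZZ\subset V$ be the union of two closed subschemes: the one where $1,B,B^2$ are linearly dependent, and the one where $I(f_B)=J(f_B)=0$.

\begin{lemma}\label{lemZ}
The variety $\ZZ_\Q$ has codimension at least two in $V$. For every prime $p>3$:
\begin{itemize}
\item[{\rm (a)}] the proportion of $B\in V(\Z/p^2\Z)$ with $\Delta(f_B)=0$ is $O(p^{-2})$;
\item[{\rm (b)}] if $B\in V(\Z)$ is maximal and $p^2\mid\Delta(f_B)$, then $B$ reduces to a point of $\ZZ(\F_p)$.
\end{itemize}
\end{lemma}

\begin{proof}
Work over an algebraically closed field of characteristic not $2$ or $3$. If $1,B,B^2$ are dependent, then $B$ has an eigenspace of dimension at least two. So $AB$ is a multiple of $A$ plus a symmetric matrix of rank at most one, and these matrices form a set of dimension four. Away from this set the map $B\mapsto f_B$ is smooth, because the trace pairing on $V$ is nondegenerate and identifies the differentials of $\Tr B$, $\Tr B^2$, $\Tr B^3$ with $1$, $2B$, $3B^2$. In $U$, the locus $I=J=0$ has codimension two, and $\Delta$ has nonzero gradient outside it. Therefore $\ZZ$ has codimension at least two, and $\Delta(f_B)$ has nonzero gradient outside $\ZZ$.

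So $\Delta(f_B)$ has $O(p^4)$ zeros modulo $p$ on $\ZZ$, each with at most $p^6$ lifts to a zero modulo $p^2$. It has $O(p^5)$ other zeros, each with $p^5$ such lifts. This proves (a).

For (b), write $f=f_B$. If $p$ divides $[\O_f:\Z[\alpha]]$, then $g(\alpha)/p\in\O_f$ for some $g\in\Z[x]$ of degree at most two that is nonzero modulo $p$. Since $B$ is maximal, $g(B)\equiv0\pmod p$. Otherwise $p^2$ divides the discriminant of $\O_f$. As $p>3$, the prime $p$ is then totally ramified, so $f$ is a cube modulo $p$ and $p$ divides $I$ and $J$.
\end{proof}

We also use Ekedahl's sieve \cite{Ek} (see also \cite[Theorem 3.3]{geosieve}). It says that if a closed subscheme of affine space over $\Z$ has generic fiber of codimension at least two, then the integer points that reduce into it modulo some prime $p>M$ have upper density tending to $0$ as $M\to\infty$. Density here is measured in cubes centered at the origin.

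\medskip
\noindent{\bf Proof of Theorem \ref{thunif}:}
Assume $\sqrt Y>M$. We first remove the two sets
\begin{align*}
E'&=\{B\in V(\Z):\ p^2\mid\Delta(f_B)\mbox{ for some prime }p\mbox{ with }M<p\leq\sqrt Y\},\\
E''&=\{B\in V(\Z):\ B\mbox{ reduces into }\ZZ(\F_p)\mbox{ for some prime }p>\sqrt Y\}.
\end{align*}
The moduli $p^2$ in $E'$ are at most $Y$, so by Lemma~\ref{lemZ}(a) this set has $O(\lambda^6Y^6/M)$ points with $\|B\|\leq\lambda Y$. Theorem~\ref{thcount}(a) with $\lambda=M^{2/13}$ gives $N_A(E';Y)=O(M^{-1/13}Y^6)$. For each fixed $\lambda$, Ekedahl's sieve shows that $E''$ has $o(Y^6)$ points with $\|B\|\leq\lambda Y$. So Theorem~\ref{thcount}(a) also gives
\begin{equation}\label{eqstrong}
N_{A_0}(E'';Y)+N_{A_1}(E'';Y)=o(Y^6),
\end{equation}
where $E''$ is formed in the space $V$ attached to each form.

Now fix an irreducible $f\in U(\Z)\cap D_Y$, and put $K=K_f$. Let $\Pi(f)$ be the set of primes $p>\sqrt Y$ with $p^2\mid\Delta(f)$. It has at most five elements, since $|\Delta(f)|<Y^6$. We bound the number of orbits $(L,\delta)$ in $E_M\setminus(E'\cup E'')$ with characteristic polynomial $f$. There are none unless $\Pi(f)$ is nonempty.

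Such an orbit is maximal at every $p\notin\Pi(f)$, because either $p\leq M$ or $p^2\nmid\Delta(f)$. Hence $\delta\dd$ has even valuation outside the at most $15$ primes of $K$ above $\Pi(f)$. This leaves at most $2^{15}|\Sel(K)|$ possibilities for $\delta$ modulo squares. Fix $\delta$. It determines the completion $L_p$ for every $p\notin\Pi(f)$.

For $p\in\Pi(f)$, the matrices $1,B,B^2$ are independent modulo $p$, since $B\notin E''$. So $B$ has a cyclic vector modulo $p$, and by Nakayama's lemma $L_p$ is free of rank one over $\Z_p[\alpha]$. Any other candidate for $L_p$ therefore has the form $\kappa L_p$. Its dual is $\kappa^{-1}L_p$, so unimodularity forces $\kappa^2\in\Z_p[\alpha]^\times$. Writing $\O_p=\O_K\otimes\Z_p$, we see that $\kappa$ lies in the 2-torsion of the finite group $\O_p^\times/\Z_p[\alpha]^\times$. That 2-torsion has order at most $|\O_p^\times/\O_p^{\times2}|\leq8$.

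The number of orbits is thus at most $2^{15}\,8^5\,|\Sel(K)|$. By \eqref{eqsel}, which is where Hecke's theorem enters, this is $O(N_0(f)+N_1(f))$. Since $\Pi(f)$ is nonempty, the maximal orbits counted by $N_0(f)+N_1(f)$ all lie in $E''$, by Lemma~\ref{lemZ}(b). All but at most one of them are generic, by Proposition~\ref{propdist}. Summing over $f$, we obtain
\[
N_A\bigl(E_M\setminus(E'\cup E'');Y\bigr)\ll N_{A_0}(E'';Y)+N_{A_1}(E'';Y)+\#\{f\in U(\Z)\cap D_Y:\Pi(f)\neq\emptyset\}.
\]
The right side is $o(Y^6)$ by \eqref{eqstrong} and Lemma~\ref{lemtailU}. $\Box$

\begin{corollary}\label{corsieve}
Let $W_p$ be the set of maximal $B\in V(\Z_p)$ with $f_B\in S_p$, and let $W$ be the set of $B\in V(\Z)$ that lie in every $W_p$. Then
\[
N_A(W;Y)=\int w\,dB\cdot\prod_p\Vol(W_p)\cdot Y^6+o(Y^6).
\]
\end{corollary}

\begin{proof}
Each $W_p$ is compact and open, because $S_p$ is and $\O_f$ is locally constant (\S\ref{secpoly}). So Theorem~\ref{thcount}(b) applies to the set $W^{(M)}$ defined by the conditions at the primes $p\leq M$. For almost all $p$, the set $W_p$ contains every $B$ with $p^2\nmid\Delta(f_B)$. Hence $W\subset W^{(M)}\subset W\cup E_M$ for large $M$. Apply Theorem~\ref{thunif} and let $M\to\infty$.
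\end{proof}

\subsection{Local masses}\label{secmass}

\begin{defn}{\em
Let $R=\Z_p$ or $\R$, and let $f\in U(R)$ with $\Delta(f)\neq0$. The {\bf mass} $m_p$ (respectively $m_\infty$) is the sum of $1/|\Stab_{G(R)}(B)|$ over the maximal $G(R)$-orbits with $f_B=f$.
}\end{defn}

\begin{theorem}\label{thmass}
The masses are given by the following table. In particular, $m_p$ does not depend on $f$.
\[
\begin{array}{c|cccc}
&m_p\ (p\mbox{ odd})&m_2&m_\infty\ (\Delta>0)&m_\infty\ (\Delta<0)\\\hline
A_0&1&1&1/4&0\\
A_1&1&3&3/4&1/2
\end{array}
\]
\end{theorem}

\begin{proof}
We use Corollary~\ref{cormax}. If $K_f$ is a product of $k$ fields, then every maximal orbit has a stabilizer of order $2^{k-1}$. When $K_f=\R^3$, four classes $\delta$ have positive determinant, and one of them is definite. When $K_f=\R\times\C$, one class has positive determinant, and it is indefinite. This gives $m_\infty$.

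Over $\Z_p$, write $\O=\O_f$ and let $\delta_0$ generate $\dd^{-1}$. Then $\HH(f)=\delta_0\O^\times/\O^{\times2}$ has $2^k|2|_p^{-3}$ elements, while $\Z_p^\times/\Z_p^{\times2}$ has $2|2|_p^{-1}$. So the classes of square determinant have total mass $|2|_p^{-2}$. This settles the case of odd $p$. For $p=2$ the total is $4$, and it remains to show that the proportion $q$ of these classes with $L_\delta\cong A_0$ is $1/4$.

For a unimodular $\Z_2$-lattice $L$, put
\[
\sigma(L)={\rm Re}\sum_{x\in L/2L}i^{\langle x,x\rangle}.
\]
Scaling the form by a unit does not change $\sigma$. We have $\sigma(A_0)={\rm Re}\,(1+i)^3=-2$ and $\sigma(A_1)={\rm Re}\,(2-2i)=2$. So the mean of $\sigma(L_\delta)$ over $\HH(f)$ is $2-4q$. This mean is also the real part of
\[
\sum_{x\in\O/2\O}\ \int_{\O^\times}\psi(ux^2/4)\,du,\qquad\psi(y)=e^{2\pi i\,\Tr(\delta_0y)},
\]
where $du$ has total mass one and the trace is read in $\Q_2/\Z_2\subset\Q/\Z$. The largest fractional ideal on which $\psi$ is trivial is $\O$. If $x\notin2\O$, then $x^2/4$ has valuation at most $-2$ in some field factor of $K_f$, with maximal ideal $\pp$ say. The integral then vanishes on every coset of the subgroup $1+\pp$ of that factor. Only $x=0$ contributes, so $2-4q=1$ and $q=1/4$.
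\end{proof}

\subsection{Volumes and proof of the main theorem}\label{secvol}

The following is Weyl's integration formula for symmetric matrices, used as in \cite{BS}.

\begin{proposition}\label{propvol}
There is an invariant top-degree form $\omega$ on $G$, defined over $\Q$, for whose measures
\[
\int w\,dB=m_\infty\Vol(\FF)\Vol(D),\qquad \Vol(W_p)=m_p\Vol(G(\Z_p))\Vol(S_p).
\]
\end{proposition}

\begin{proof}
Where $\Delta\neq0$, the map $B\mapsto f_B$ is smooth, so its fibers carry the $G$-invariant form $dB/df$. Fix a nonzero invariant form $\omega$ on $G$ over $\Q$. The pullback of $dB/df$ under $h\mapsto hBh^{-1}$ is $c(B)\omega$, where $c$ is a $G$-invariant regular function defined over $\Q$.

We claim that $c$ is a nonzero constant. This can be checked over $\C$, where we may take $A$ to be the identity and $B=\diag(\theta_1,\theta_2,\theta_3)$. The three standard infinitesimal rotations move the three off-diagonal entries of $B$ at the rates $\theta_k-\theta_l$. The map $(\theta_1,\theta_2,\theta_3)\mapsto f_B$ has Jacobian $\pm\prod_{k<l}(\theta_k-\theta_l)$. The two products cancel, which proves the claim.

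Rescale $\omega$ so that $c=1$. A $G(\Z_p)$-orbit then has measure $\Vol(G(\Z_p))/|\Stab|$ in its fiber, and the integral of $w$ over a $G(\R)$-orbit in $\Omega$ is $\Vol(\FF)/|\Stab|$. Sum over the maximal orbits in each fiber and integrate over $f$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thavg}:}
By the classification in \S\ref{secorb}, each of $A_0$ and $A_1$ is the only class in its genus. Hence $\Vol(\FF)\prod_p\Vol(G(\Z_p))$ is the Tamagawa number of $G$, which is $2$ by Siegel's mass formula (see \cite{Weil}). Theorem~\ref{thfields}, Corollary~\ref{corsieve}, and Proposition~\ref{propvol} now show that the mean number of generic maximal orbits over $f\in\PP(Y)$ is
\[
\frac{N_A(W;Y)}{|\PP(Y)|}=2\,m_\infty\prod_pm_p+o(1).
\]
By Theorem~\ref{thmass}, the limit for $\Delta>0$ is $2\cdot\frac14\cdot1=\frac12$ when $A=A_0$ and $2\cdot\frac34\cdot3=\frac92$ when $A=A_1$. The limit for $\Delta<0$ and $A=A_1$ is $2\cdot\frac12\cdot3=3$.

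It remains to add the distinguished orbits, which occur only for $A_1$. By Proposition~\ref{propdist}, there is one for each $f$ that is sufficiently ramified at every $p$ with $v_p(n)$ odd, and none for other $f$. Apply Theorem~\ref{thfields} with $S_p$ replaced at these primes by its sufficiently ramified part. It shows that the proportion of such $f$ in $\PP(Y)$ tends to $\rho(\Sigma)$. (If one of these parts is empty, both quantities are zero.) $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thmain}:}
For totally real $K$, Theorem~\ref{thid} gives $|\Cl_2(K)|=\frac14(N_0+N_1)$ and $|\Cl_2^+(K)|=\frac12(N_1-N_0)$. By Theorem~\ref{thavg}, their means tend to $\frac14(5+\rho(\Sigma))$ and $\frac12(4+\rho(\Sigma))$. For complex $K$ we have $|\Cl_2(K)|=\frac12N_1$, whose mean tends to $\frac12(3+\rho(\Sigma))$. $\Box$

\section*{Index of notation}
\addcontentsline{toc}{section}{Index of notation}

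\begin{center}
\begin{tabular}{|l|l|l|}
\hline
{\bf Notation}&{\bf Description}&{\bf In}\\\hline
$A_j$, $N_j(f)$&The two forms, and their numbers of maximal orbits&\S1.2\\
$S_p$&Monic cubics over $\Z_p$ allowed by $\Sigma_p$&\S\ref{secpoly}\\
$G$, $V$, $f_B$&$\SO_A$, self-adjoint matrices, characteristic polynomial&\S\ref{secorb}\\
$\HH(f)$, $L_\delta$&Classes $\delta$ with $\delta\dd$ a square, and their lattices&\S\ref{secorb}\\
$D_Y$, $\PP(Y)$&Cubics of bounded height, and those in the family&\S3\\
$w$, $N_A(E;Y)$&The weight function, and the count of generic orbits&\S\ref{seccount}\\
$\ZZ$&The codimension-two locus used in the sieve&\S\ref{secunif}\\
$m_p$, $m_\infty$&Local masses&\S\ref{secmass}\\\hline
\end{tabular}
\end{center}

\end{document}
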